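\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

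\title{A short proof of the singular hyperbolicity of star flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shi, Gan and Wen proved that, for a generic star vector field, a chain recurrent class whose singularities share one index is singular hyperbolic. We give a shorter proof of this theorem and of its consequences for Lyapunov stable classes and for dimension four. The main observation is that closing up a cycle produces a connected set of Lyapunov vectors, which the star condition keeps away from the coordinate hyperplanes. No shadowing lemma is used, and nonsingular classes need no separate treatment.
\end{abstract}

\section{Introduction}

Let $M$ be a closed smooth Riemannian manifold of dimension $d\ge2$, and let $\cX^1(M)$ be the space of $C^1$ vector fields with the $C^1$ topology. We write $\phi_t=\phi^X_t$ for the flow of $X$, $\Phi_t$ for its derivative, and $\Sing(X)$ for the set of zeros of $X$. Singularities and periodic orbits are called \emph{critical elements}. A hyperbolic critical element $c$ has a continuation $c_Y$ for $Y$ near $X$, and its \emph{index} $\Ind(c)$ is the dimension of its stable bundle $E^s$.

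A point $y$ is \emph{chain attainable} from $x$ if for every $\eps>0$ there are points $x=x_0,\dots,x_n=y$, $n\ge1$, and times $t_i\ge1$ with $d(\phi_{t_i}(x_i),x_{i+1})<\eps$. The points attainable from themselves form the \emph{chain recurrent set} $\CR(X)$. Mutual attainability divides this set into compact \emph{chain recurrent classes} $C(x)$. A class is \emph{trivial} if it is a single critical element. It is \emph{Lyapunov stable} if it has arbitrarily small forward invariant neighborhoods.

We call $X$ a \emph{star vector field} if all vector fields near $X$ have only hyperbolic critical elements, and we denote by $\cX^*(M)$ the open set of such fields. This condition arose in the work of Liao \cite{Lia79} and Ma\~n\'e \cite{Man} on the stability conjecture. It implies Axiom A without cycles for diffeomorphisms, by Aoki \cite{Aok} and Hayashi \cite{Hay92}, and for nonsingular flows, by Gan and Wen \cite{GW}. The geometric Lorenz attractor shows that a weaker conclusion is needed when there are singularities. The following notion was introduced in dimension three by Morales, Pacifico and Pujals \cite{MPP}, and in general in \cite{MM,ZGW}.

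\begin{Definition}\label{d:sh}
A compact invariant set $\Lambda$ is \emph{positively singular hyperbolic} if there are a continuous invariant splitting $T_\Lambda M=E^{ss}\oplus E^{cu}$ and constants $\kappa,\lambda>0$ such that, for $x\in\Lambda$, $t\ge0$ and every $2$-plane $P\subset E^{cu}(x)$, each of
\[
\|\Phi_t|_{E^{ss}(x)}\|,\qquad
\|\Phi_t|_{E^{ss}(x)}\|\,\|\Phi_{-t}|_{E^{cu}(\phi_t(x))}\|,\qquad
|\det(\Phi_t|_P)|^{-1}
\]
is at most $\kappa e^{-\lambda t}$. It is \emph{negatively singular hyperbolic} if this holds for $-X$. It is \emph{singular hyperbolic} if it is a disjoint union of two sets, possibly empty, one of each kind.
\end{Definition}

The bundles may be zero, and their dimensions need only be locally constant. We give a new proof of the following theorems of Shi, Gan and Wen \cite{SGW}. In all of them, $\cG$ is the dense $G_\delta$ subset of $\cX^*(M)$ described in Lemma \ref{l:generic}.

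\begin{ThmA}
Let $X\in\cG$. A chain recurrent class of $X$ whose singularities all have the same index is positively or negatively singular hyperbolic.
\end{ThmA}

\begin{ThmB}
If every chain recurrent class of $X\in\cG$ satisfies the hypothesis of Theorem A, then $\CR(X)$ is singular hyperbolic.
\end{ThmB}

\begin{ThmC}
For $X\in\cG$, Lyapunov stable chain recurrent classes are positively singular hyperbolic.
\end{ThmC}

\begin{ThmD}
If $d=4$ and $X\in\cG$, then $\CR(X)$ is singular hyperbolic.
\end{ThmD}

\begin{ThmE}
An ergodic measure of any star vector field is hyperbolic: it has no zero Lyapunov exponent other than that of the flow direction.
\end{ThmE}

An example of da Luz \cite{dL} shows that the hypothesis on indices cannot be dropped. Bonatti and da Luz \cite{BdL} cover the remaining classes with the notion of multisingular hyperbolicity, reformulated in \cite{CLYZ}. Their proof builds on that of \cite{SGW}.

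In \cite{SGW}, separate arguments deal with the exponents of a singularity, the index of periodic orbits near a homoclinic loop, the indices along a heteroclinic cycle, and strong homoclinic connections. Here all four are handled by Proposition \ref{p:cycle}. We attach a vector in $\RR^{d-1}$ to each critical element of a cycle. An explicit family of orbits shows that these vectors lie in one connected set of limits of periodic data. Liao's estimates forbid zero coordinates in that set, so the number of negative coordinates is constant on it. The other steps are also shorter. One Baire argument creates cycles between critical elements of any type, and the splitting of Definition \ref{d:sh} is read off from the exponents of ergodic measures.

The tools we quote are stated in Section 2, and none is a result of \cite{SGW}. Among the ingredients of that paper, we do without the theorem of Gan and Wen, Liao's shadowing lemma, Liao's bound on the number of sinks, Crovisier's approximation of chain transitive sets \cite{Cro}, and the lemmas on mixed domination of \cite{LGW}.

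Several ideas are borrowed. From \cite{SGW} we take the periodic index, the division into two technical theorems, the use of Baire's theorem among vector fields with a given connection, and the deduction of Theorem D. The extended linear Poincar\'e flow and the last paragraph of the proof of Proposition \ref{p:cycle} come from Li, Gan and Wen \cite{LGW}. Averaging Lyapunov vectors along a cycle of periodic orbits goes back to \cite{ABCDW}, and heterodimensional cycles of star flows were excluded in \cite{GW}. Proposition \ref{p:measure} is a variant of a theorem of \cite{SGW}, in the line of \cite{Kat,ABC}. Sectional expansion was derived from Lyapunov exponents in \cite{Arb}.

Section 3 deduces Theorems A--D from two technical theorems, which are proved in Sections 4 and 5. Theorem E is proved in Section 5.

\section{Preliminaries}

\subsection{Linear flows associated to a vector field}

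The tangent flow acts on the compact space $G^1$ of lines $L\subset T_xM$, $x\in M$. On the spaces $\cN_L=T_xM/L\cong L^\perp$ it induces the \emph{extended linear Poincar\'e flow} $\psi_t$. We also use the scaled flow $\psi^*_t=\psi_t/\|\Phi_t|_L\|$. Both depend continuously on $(X,t,L)$. A regular point $x$ lifts to the line $\langle X(x)\rangle$. This lifts orbit arcs, and also \emph{regular} measures, meaning those that give no mass to $\Sing(X)$. A periodic orbit is identified with its invariant probability when convenient.

For an invariant probability $\hat\mu$ on $G^1$, list the Lyapunov exponents of $\psi_t$ at each point in increasing order, with multiplicity, and integrate them. This gives a vector
\[
\nu(\hat\mu)=(\nu_1,\dots,\nu_{d-1})\in\RR^{d-1}.
\]
Put $\chi(\hat\mu)=\int\log\|\Phi_1|_L\|\,d\hat\mu$. Both $\nu$ and $\chi$ are affine in $\hat\mu$. If $\hat\mu$ is ergodic, the exponents of $\Phi_t$ for its projection to $M$ are $\chi,\nu_1,\dots,\nu_{d-1}$. We say that $\nu$ has \emph{index} $k$ if $\nu_k<0<\nu_{k+1}$, where $\nu_0=-\infty$ and $\nu_d=+\infty$.

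An invariant splitting $\cN=E\oplus F$ over an invariant subset of $G^1$ is \emph{dominated of index $k$} if $\dim E=k$ and $\|\psi_t|_E\|/m(\psi_t|_F)$ decays uniformly exponentially. Here $m(A)=\|A^{-1}\|^{-1}$. Such a splitting is continuous and is determined by its index. The direction of $\psi_t\xi$ approaches $F$ as $t\to+\infty$ unless $\xi\in E$, and approaches $E$ as $t\to-\infty$ unless $\xi\in F$.

For example, let $T_\sigma M=V\oplus V'$ be an invariant splitting at a singularity, with all exponents of $V$ smaller than those of $V'$. Then the following splittings are dominated:
\begin{equation}\label{e:model}
\cN_L=V\oplus(V'/L)\ \text{ for }L\subset V',\qquad
\cN_L=(V/L)\oplus V'\ \text{ for }L\subset V.
\end{equation}

\begin{Lemma}[Liao \cite{Lia79}]\label{l:liao}
For $X\in\cX^*(M)$ there are $\eta,T>0$ with the following property. Let $\gamma$ be a periodic orbit, of period $\pi\ge T$, of a vector field close enough to $X$, and let $N^s\oplus N^u$ be its hyperbolic splitting for $\psi_t$. Then for $x\in\gamma$ and $t\ge T$,
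\[
\|\psi_t|_{N^s(x)}\|\le e^{-2\eta t}\,m(\psi_t|_{N^u(x)}),
\]
\[
\prod_{i=0}^{[\pi/T]-1}\|\psi_T|_{N^s(\phi_{iT}(x))}\|\le e^{-\eta\pi},\qquad
\prod_{i=0}^{[\pi/T]-1}m(\psi_T|_{N^u(\phi_{iT}(x))})\ge e^{\eta\pi}.
\]
\end{Lemma}

\begin{Corollary}\label{c:limit}
Let $X_n\to X\in\cX^*(M)$, and let $\gamma_n$ be periodic orbits of $X_n$ of index $k$ whose periods tend to infinity.
\begin{enumerate}
\item The set $K\subset G^1$ of accumulation points of the lifted orbits has a dominated splitting $E\oplus F$ of index $k$, which is the limit of the hyperbolic splittings.
\item Every accumulation point $\hat\mu$ of the lifted periodic measures satisfies $\chi(\hat\mu)=0$, $\nu_k(\hat\mu)\le-\eta$ and $\nu_{k+1}(\hat\mu)\ge\eta$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The first inequality of Lemma \ref{l:liao} passes to limits of the hyperbolic splittings, and uniqueness of dominated splittings gives item 1. Averaging the logarithm of the second inequality over $\gamma_n$ and letting $n\to\infty$ gives $\int\log\|\psi_T|_E\|\,d\hat\mu\le-\eta T$. By domination $E$ carries the $k$ smallest exponents, so subadditivity gives $\nu_k\le-\eta$. The bound on $\nu_{k+1}$ is symmetric. Finally, $\chi$ is the integral of a continuous function, and it vanishes on periodic orbits.
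\end{proof}

Let $\Sigma(X)\subset\RR^{d-1}$ be the closure of the set of all vectors $\nu(\hat\mu)$ obtained in this way, for all $k$. Every coordinate of such a vector has modulus at least $\eta$. Therefore
\begin{equation}\label{e:gap}
\text{\emph{the vectors of a connected subset of $\Sigma(X)$ all have the same index.}}
\end{equation}

We need two general facts. The first is the stable manifold theorem at the scale of the flow speed.

\begin{Lemma}[Liao \cite{Lia89}; see {\cite[Section 2]{GY}}]\label{l:size}
Let $\Lambda$ be a compact invariant set of $X\in\cX^1(M)$ with a dominated splitting $E\oplus F$ over the lift of $\Lambda\setminus\Sing(X)$. Given $a,N,\eps>0$, there is $\delta>0$ such that the following holds. If a regular point $x\in\Lambda$ satisfies
\begin{equation}\label{e:contract}
\prod_{i=0}^{n-1}\|\psi^*_N|_{E(\phi_{iN}(x))}\|\le e^{-na}\qquad\text{for all }n\ge1,
\end{equation}
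then the stable set of its orbit contains a $C^1$ disc through $x$. This disc is the image under $\exp_x$ of an $\eps$-Lipschitz graph in $X(x)^\perp$ over the ball of radius $\delta|X(x)|$ in $E(x)$.
\end{Lemma}

\begin{Lemma}[\cite{Sch,SS}]\label{l:uniform}
Let $f_t(x)$, $t\ge0$, be continuous in $(t,x)$ on a compact invariant set, with $f_{t+t'}\le f_t+f_{t'}\circ\phi_t$. If $\lim_{t\to\infty}\frac1t\int f_t\,d\mu<0$ for every ergodic $\mu$, then $f_t\le b-\lambda t$ for some constants $b,\lambda>0$.
\end{Lemma}

\subsection{$C^1$ perturbations and generic properties}

We use some standard facts from Conley's theory \cite{Con}. Chain attainability is preserved under limits of points and vector fields. A nontrivial class containing a hyperbolic critical element $c$ meets both $W^s(c)\setminus c$ and $W^u(c)\setminus c$.

A \emph{connection} from $p$ to $q$ is a noncritical orbit in $W^u(p)\cap W^s(q)$. By a \emph{cycle} we mean either a singularity with a connection to itself (a \emph{loop}), or two distinct critical elements with one connection in each direction.

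\begin{Lemma}[Connecting lemma \cite{Hay97,WX}]\label{l:connect}
Let $\cU$ be a neighborhood of $X$ and let $y$ be a noncritical point. There are $\ell>0$ and $\rho>1$ such that the following holds for all small $\delta$. If $a,b$ lie outside $\Delta=\phi_{[0,\ell]}(B_\delta(y))$, and the forward orbit of $a$ and the backward orbit of $b$ meet $B_{\delta/\rho}(y)$, then $b$ is on the forward orbit of $a$ for some $Y\in\cU$ equal to $X$ outside $\Delta$.
\end{Lemma}

We always apply this to a point $y\in\overline{W^u(p)}\cap W^s(q)\setminus q$, with $b=\phi_{\ell+1}(y)$ and $a\in W^u(p)$ close to $p$. It creates a connection from $p$ to $q$ that ends with the forward $X$-orbit of $b$. The perturbation is supported as close as we wish to a compact arc of the orbit of $y$. All our other perturbations are elementary.

\begin{Lemma}[Junction]\label{l:join}
Let $Y_n\to Y$, and let $a_n,b_n$ tend to a regular point $z$ of $Y$. For small $r>0$ and any neighborhood $U$ of $\phi^Y_{[-r/2,r/2]}(z)$, there are $Z_n\to Y$, equal to $Y_n$ outside $U$, such that $\phi^{Z_n}_{2r}$ sends $\phi^{Y_n}_{-r}(a_n)$ to $\phi^{Y_n}_r(b_n)$ for large $n$.
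\end{Lemma}

\begin{proof}
Work in a chart where the first component of $Y$ is positive. Fix a smooth function $g$ equal to $0$ for $t\le-r/2$ and to $1$ for $t\ge r/2$. The curves $c_n(t)=(1-g(t))\phi_t^{Y_n}(a_n)+g(t)\phi_t^{Y_n}(b_n)$ converge to $\phi^Y_t(z)$ in $C^2$. So $e_n=\dot c_n-Y_n(c_n)$ tends to $0$ in $C^1$, and it vanishes for $|t|\ge r/2$. Regard $e_n$ as a function of the first coordinate of $c_n$. Multiply it by a fixed bump function supported in $U$ and equal to $1$ near $\phi^Y_{[-r/2,r/2]}(z)$, and add the result to $Y_n$. Then $c_n$ is an orbit arc of the new field.
\end{proof}

\begin{Corollary}\label{c:linear}
If $Y\in\cX^*(M)$ has a cycle, an arbitrarily small perturbation makes it linear in a chart near each singularity of the cycle, while keeping the critical elements, their derivatives, and a cycle between them. A connection lying in a strong stable manifold can be kept in it.
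\end{Corollary}

\begin{proof}
Cutting off the nonlinear terms in shrinking balls gives $Y_n\to Y$. Compact parts of the stable, strong stable and unstable manifolds vary continuously, so one junction restores each connection.
\end{proof}

\begin{Lemma}[Ergodic closing lemma \cite{Man,Wen}]\label{l:closing}
Every regular ergodic measure of $X\in\cX^1(M)$ is a weak$^*$ limit of periodic orbits of vector fields $X_n\to X$.
\end{Lemma}

\begin{Lemma}\label{l:generic}
There is a dense $G_\delta$ set $\cG=-\cG\subset\cX^*(M)$ whose elements $X$ have the following properties.
\begin{itemize}
\item[\rm(G1)] The union of the critical elements is dense in $\CR(X)$.
\item[\rm(G2)] For every critical element $c$, the set $\overline{W^u(c)}$ contains all points that are chain attainable from $c$.
\item[\rm(G3)] In Lemma \ref{l:closing} one can take $X_n=X$.
\item[\rm(G4)] Let $p,q$ be critical elements and $\sigma$ a singularity. Each of the conditions ``$C(p)=C(q)$'', ``$C(\sigma)$ is nontrivial'' and ``$W^u(\sigma)\subset C(\sigma)$'', if true for $X$, is true for the continuations in a neighborhood of $X$.
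\end{itemize}
\end{Lemma}

These properties are standard. The connecting lemma for pseudo-orbits \cite{BC} (see \cite[Section 3]{GY} for flows) gives (G1). It also shows that, generically, if $y$ is chain attainable from $x$, then true orbits go from any neighborhood of $x$ to any neighborhood of $y$. Since $\overline{W^u(c)}$ is generically Lyapunov stable \cite{CMP}, (G2) follows. For (G3) see \cite[Corollary 3.9]{YZ}. The conditions in (G4) are closed, and a generic point avoids the boundaries of countably many closed sets.

\section{Reduction to two technical results}

Let $\sigma$ be a hyperbolic singularity of saddle type, with Lyapunov exponents
\[
\lambda_1\le\dots\le\lambda_s<0<\lambda_{s+1}\le\dots\le\lambda_d,
\]
and put $\lambda_0=-\infty$. Its \emph{saddle value} is $\sv(\sigma)=\lambda_s+\lambda_{s+1}$. If $\lambda_{s-1}<\lambda_s$, we write $T_\sigma M=E^{ss}_\sigma\oplus E^{cu}_\sigma$, where $E^{ss}_\sigma$ carries $\lambda_1,\dots,\lambda_{s-1}$. The strong stable manifold tangent to $E^{ss}_\sigma$ is denoted by $W^{ss}(\sigma)$.

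\begin{Definition}
The \emph{Lyapunov vector} of $\sigma$ is
\[
\nu(\sigma)=(\lambda_1,\dots,\lambda_{s-1},\ \lambda_s+\lambda_{s+1},\ \lambda_{s+2},\dots,\lambda_d).
\]
The Lyapunov vector $\nu(c)$ of a periodic orbit $c$ is that of its lifted measure. The \emph{periodic index} $\Ind_p(c)$ of a critical element is the index of $\nu(c)$, when this vector has no zero coordinate.
\end{Definition}

Thus $\Ind_p=\Ind$ for periodic orbits, while $\Ind_p(\sigma)$ is $s-1$ if $\sv(\sigma)>0$ and $s$ if $\sv(\sigma)<0$.

\begin{Definition}
The saddle $\sigma$ is \emph{Lorenz-like} if, for $X$ or for $-X$, we have $\sv(\sigma)>0$, $\lambda_{s-1}<\lambda_s$ and $W^{ss}(\sigma)\cap C(\sigma)=\{\sigma\}$.
\end{Definition}

\begin{Theorem}\label{t:critical}
Let $C$ be a nontrivial chain recurrent class of $X\in\cG$. Then its singularities are Lorenz-like, and all its critical elements have the same periodic index.
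\end{Theorem}

\begin{Theorem}\label{t:positive}
Let $C$ be a nontrivial chain recurrent class of $X\in\cG$ whose singularities, if any, have positive saddle value. Then $C$ is positively singular hyperbolic.
\end{Theorem}

We assume these two results for the rest of this section. A trivial class is positively singular hyperbolic, with $E^{ss}=E^s$ and $E^{cu}=\langle X\rangle\oplus E^u$, so only nontrivial classes matter.

\begin{proof}[\bf Proof of Theorem A]
The singularities of the class share their index and, by Theorem \ref{t:critical}, their periodic index. So their saddle values have the same sign. Apply Theorem \ref{t:positive} to $X$ or to $-X$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
By the usual cone field argument, the inequalities of Definition \ref{d:sh} extend from a class to the maximal invariant set of a small neighborhood. Each class has arbitrarily small neighborhoods in $\CR(X)$ that are invariant, open and closed \cite{Con}. By compactness, $\CR(X)$ is a finite disjoint union of positively or negatively singular hyperbolic sets.
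\end{proof}

Theorems C and D need one more observation. Its idea appears in \cite{BGY}.

\begin{Lemma}\label{l:sv}
If $X\in\cG$, the class $C(\sigma)$ is nontrivial and $W^u(\sigma)\subset C(\sigma)$, then $\sv(\sigma)>0$.
\end{Lemma}

\begin{proof}
Suppose not. As $\sigma$ is Lorenz-like, $\sv(\sigma)<0$ and the strong unstable manifold is reduced to $\sigma$. Hence $\dim E^u=1$. By (G2), Lemma \ref{l:connect} and Corollary \ref{c:linear}, some $Y$ close to $X$ is linear near $\sigma$ and has a loop. In coordinates $(y,u)\in E^s\times\RR$, let the loop leave through $(0,1)$ and return through $(y_0,0)$.

Fix a small cross-section $D$ at $y_0$ for the flow in $E^s$, and let $R_\eps=D\times[\eps/4,\eps]$. Since $\sv(\sigma)<0$, orbits from $R_\eps$ cross $\{u=1\}$ within distance $O(\eps^a)$ of $(0,1)$, for some $a>1$. Use a junction to send $(0,1)$ to $(y_0,\eps/2)$. The resulting fields tend to $Y$ as $\eps\to0$, so their transition maps from $\{u=1\}$ to $D\times\RR$ are uniformly Lipschitz. For small $\eps$ the return map therefore sends $R_\eps$ into its interior. Then $\sigma$ is not chain attainable from the point $(0,1)$ of $W^u(\sigma)$, contrary to (G4).
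\end{proof}

\begin{proof}[\bf Proof of Theorem C]
A Lyapunov stable class contains the unstable manifolds of its singularities. Apply Lemma \ref{l:sv} and Theorem \ref{t:positive}.
\end{proof}

\begin{proof}[\bf Proof of Theorem D]
By Theorem B it suffices to rule out a class $C$ with singularities of two different indices. These indices lie in $\{1,2,3\}$. Reversing time if necessary, some $\rho\in C$ has index $3$, so $W^u(\rho)\setminus\{\rho\}$ consists of two orbits.

Suppose that one of them, $\Gamma$, is not in $C$. Then $\Gamma$ enters a trapping region $U$ away from $\rho$, and this persists under perturbation. By (G2) and Lemma \ref{l:connect} we can create a loop at $\rho$, necessarily from the other orbit. As $W^s(\rho)$ has codimension one, there are points arbitrarily near the loop whose orbits pass by $\rho$ and follow $\Gamma$ into $U$. Join the loop to such an orbit by Lemma \ref{l:join}. Now both unstable orbits enter $U$, so the class of $\rho$ is trivial, contrary to (G4).

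Hence $W^u(\rho)\subset C$. By (G2), $C$ contains every point chain attainable from $\rho$, and so it contains the unstable manifolds of all its singularities. Their saddle values are positive by Lemma \ref{l:sv}, and their indices are equal by Theorem \ref{t:critical}. This is a contradiction.
\end{proof}

\section{Analysis of critical elements}

We first study a cycle of an arbitrary star vector field, and then show that generic classes produce cycles.

\begin{Proposition}\label{p:cycle}
Suppose that $Y\in\cX^*(M)$ has a cycle.
\begin{enumerate}
\item The singularities of the cycle have nonzero saddle value, and its critical elements have the same periodic index.
\item If the cycle is a loop at $\sigma$ with $\sv(\sigma)>0$, then $\lambda_{s-1}<\lambda_s$ and the loop does not lie in $W^{ss}(\sigma)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Corollary \ref{c:linear} we may assume that $Y$ is linear near the singularities of the cycle. Near each critical element $c$ of the cycle, fix $y\in W^s_{\rm loc}(c)$ on the incoming connection and $x\in W^u_{\rm loc}(c)$ on the outgoing one. We construct \emph{passages} by $c$. These are orbit arcs of duration $\tau\to\infty$, whose endpoints tend to $y$ and $x$, and which converge to the union of $c$, the forward orbit of $y$ and the backward orbit of $x$. They will depend on a parameter $\theta\in(0,\infty]$.

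\medskip\noindent\emph{Passages by a periodic orbit.}
The Hartman--Grobman theorem for the return map gives a passage for every large number of turns. The time averages along the lifted passages converge to the lift of $c$. We put $\nu(c,\theta)=\nu(c)$ for all $\theta\in[0,\infty]$.

\medskip\noindent\emph{Passages by a singularity.}
Write $Y(z)=Az$ near $c=\sigma$. Let $V_\lambda$ be the sum of the generalized eigenspaces of $A$ with real part $\lambda$. Fix nonzero vectors $y'\in V_{\lambda_s}$ and $x'\in V_{\lambda_{s+1}}$. For large $\tau$ take the passage
\begin{equation}\label{e:passage}
z(t)=e^{tA}\big(y+e^{-\theta\tau}y'\big)+e^{(t-\tau)A}\big(e^{-\theta\tau}x'+x\big),\qquad 0\le t\le\tau.
\end{equation}
Let $\alpha\le\lambda_s$ be the largest exponent in which $y$ has a nonzero component, and $\beta\ge\lambda_{s+1}$ the smallest such exponent for $x$. At time $t=u\tau$, $0<u<1$, the four terms of \eqref{e:passage} have norms $e^{(l(u)+o(1))\tau}$, where $l$ runs over the four affine functions in
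\[
h_\theta(u)=\max\{\alpha u,\ \ \lambda_su-\theta,\ \ \lambda_{s+1}(u-1)-\theta,\ \ \beta(u-1)\}.
\]
For all but finitely many $u$, one term dominates the others. The direction of the velocity $Az(u\tau)$ then approaches $V_\lambda$, where $\lambda=h_\theta'(u)$.

Let $\hat\mu$ be any limit of the time averages along the lifted passages. It is invariant, lies over $\sigma$, and gives the lines of $V_\lambda$ a mass equal to the length of $\{u\in[0,1]:h'_\theta(u)=\lambda\}$. Over a line of $V_\lambda$, the exponents of $\psi_t$ form the list $\Lambda(\lambda)$ obtained from $(\lambda_1,\dots,\lambda_d)$ by deleting one copy of $\lambda$. Hence $\nu(\hat\mu)$ equals
\[
\nu(\sigma,\theta):=\int_0^1\Lambda\big(h_\theta'(u)\big)\,du .
\]
This formula is continuous in $\theta\in[0,\infty]$, since the corners of $h_\theta$ move continuously. At $\theta=0$ the slope is $\lambda_s$ on $[0,a]$ and $\lambda_{s+1}$ on $[a,1]$, where $a=\lambda_{s+1}/(\lambda_{s+1}-\lambda_s)$. The lists $\Lambda(\lambda_s)$ and $\Lambda(\lambda_{s+1})$ differ only in position $s$, where the integral is $a\lambda_{s+1}+(1-a)\lambda_s=\lambda_s+\lambda_{s+1}$. Thus
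\[
\nu(\sigma,0)=\nu(\sigma).
\]

\medskip\noindent\emph{Proof of item 1.}
Suppose that the cycle has two critical elements $p,q$. Fix $\theta\in(0,\infty]$ and $w\in(0,1)$. Choose passages by $p$ and $q$ whose durations tend to infinity with limiting ratio $w:(1-w)$. Extend them along the connections and make one junction on each connection. This gives periodic orbits of fields $Y_n\to Y$ which consist of the two passages and two arcs of bounded duration. Along a subsequence their index is constant and the time averages converge. Since $\nu$ is affine, $\Sigma(Y)$ contains
\[
w\,\nu(p,\theta)+(1-w)\,\nu(q,\theta).
\]
For a loop, one passage and one junction give the same conclusion with $p=q$. As $\Sigma(Y)$ is closed, it contains these vectors for all $(w,\theta)\in[0,1]\times[0,\infty]$. They form a connected set containing $\nu(p)$ and $\nu(q)$, and \eqref{e:gap} gives item 1.

\medskip\noindent\emph{Proof of item 2.}
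We may assume $s\ge2$. Close up the passages with $\theta=\infty$. We have just shown that $\nu(\sigma,\infty)$ has the index of $\nu(\sigma)$, which is $k=s-1$. So these periodic orbits have index $k$, and their limit set $K\subset G^1$ has a dominated splitting $E\oplus F$ of index $k$. The set $K$ contains lines of $V_\beta\subset E^u$. Over them the $k$th and $(k+1)$th exponents of $\psi_t$ are $\lambda_{s-1}$ and $\lambda_s$, so $\lambda_{s-1}<\lambda_s$.

Suppose that $y\in E^{ss}_\sigma$. The velocity $e^{tA}Ay+e^{(t-\tau)A}Ax$ then lies in $E^{ss}_\sigma\oplus E^u$. At some time its two components have equal norms, and these norms tend to $0$ as $\tau\to\infty$. Hence $K$ contains a line $L=\langle v+v'\rangle$ over $\sigma$, with unit vectors $v\in E^{ss}_\sigma$ and $v'\in E^u$. Consider the nonzero class $\xi=[v]=-[v']\in\cN_L$.

As $t\to+\infty$, the line $\Phi_tL$ approaches $E^u$, while $\psi_t\xi$ is represented by $\Phi_tv\in E^{ss}_\sigma$. Over the lines of $E^u$ we have $E=E^{ss}_\sigma$, by \eqref{e:model}. So the direction of $\psi_t\xi$ does not approach $F$, which forces $\xi\in E$. As $t\to-\infty$, the line $\Phi_tL$ approaches $E^s$, while $\psi_t\xi$ is represented by $-\Phi_tv'\in E^u$. Over the lines of $E^s$ we have $F=E^u$, again by \eqref{e:model}. This forces $\xi\in F$, a contradiction.
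\end{proof}

\begin{Remark}
The parameter $\theta$ is needed even for a loop. If the exponents are $-10,-1,2$ and the loop lies in $W^{ss}(\sigma)$, then $\nu(\sigma,\infty)=(-\frac{17}2,-\frac12)$ and $\nu(\sigma,0)=(-10,1)$ have different indices. It is the path between them that violates the star condition.
\end{Remark}

\begin{Lemma}\label{l:two}
Let $p\ne q$ be critical elements in one chain recurrent class of $X\in\cG$. Then there are $Y$ arbitrarily close to $X$ with a cycle between $p_Y$ and $q_Y$.
\end{Lemma}

\begin{proof}
By (G4), take a small open neighborhood $\cO\subset\cX^*(M)$ of $X$ on which $C(p_Y)=C(q_Y)$. Take open neighborhoods $V_p,V_q$ of $p,q$ with disjoint closures that isolate $p_Y,q_Y$ for all $Y\in\cO$. By (G2) and Lemma \ref{l:connect}, some $Y\in\cO$ has a connection from $p_Y$ to $q_Y$. So for some $t_0$ the set
\[
\cD=\{(Y,z)\in\cO\times M:\ \phi^Y_t(z)\in V_p\text{ for }t\le0,\ \ \phi^Y_t(z)\in V_q\text{ for }t\ge t_0\}
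\]
is nonempty. For $(Y,z)\in\cD$, the orbit of $z$ is a connection from $p_Y$ to $q_Y$. The set $\cD$ is a $G_\delta$ in a complete metric space, hence a Baire space.

Let $\cD_\eps\subset\cD$ be the open subset where $W^u(q_Y)$ has a point at distance less than $\eps$ from $p_Y$. We show that it is dense. Let $(Y,z)\in\cD$, and let $B\subset V_p$ be an open neighborhood of $p_Y$ of radius less than $\eps/2$. Take $Y_n\to Y$ in $\cG$. By (G2), $W^u(q_{Y_n})$ meets $B$. Compact parts of $W^u(p_{Y_n})$ and $W^s(q_{Y_n})$ converge to those for $Y$. So we can restore the connection by a junction at a point of the orbit of $z$ \emph{inside $B$}. This gives $(Z_n,z_n)\to(Y,z)$ in $\cD$. An orbit of $W^u(q_{Y_n})$ is unchanged until it enters $B$, so $(Z_n,z_n)\in\cD_\eps$ for large $n$.

Now choose $(Y,z)\in\bigcap_n\cD_{1/n}$. Then $W^u(q_Y)$ accumulates on $p_Y$, and therefore on a point $y\in W^s(p_Y)\setminus p_Y$. The orbit of $y$ is disjoint from the closure of the orbit of $z$. Lemma \ref{l:connect} at $y$ thus creates a connection from $q_Y$ to $p_Y$ without touching the first one.
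\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:critical}]
Let $\sigma\in C$ be a singularity and take any $y\in C\cap W^s(\sigma)\setminus\{\sigma\}$. By (G2) and Lemma \ref{l:connect}, some star field equal to $X$ near $\sigma$ has a loop that ends with a forward half-orbit of $X$ in the orbit of $y$. Proposition \ref{p:cycle} gives $\sv(\sigma)\ne0$. If $\sv(\sigma)>0$, it also gives $\lambda_{s-1}<\lambda_s$ and $y\notin W^{ss}(\sigma)$. If $\sv(\sigma)<0$, we argue with $-X$. So $\sigma$ is Lorenz-like.

The periodic index of each critical element of $C$ is therefore defined, and it is unchanged by small perturbations. Any two of these indices are equal by Lemma \ref{l:two} and Proposition \ref{p:cycle}.
\end{proof}

\section{Singular hyperbolicity of chain recurrent classes}

We first extend the equality of indices from critical elements to ergodic measures.

\begin{Proposition}\label{p:measure}
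Let $\mu$ be a regular ergodic measure of $X\in\cX^*(M)$, with lift $\hat\mu$. Then $\chi(\hat\mu)=0$ and $\nu(\hat\mu)$ has no zero coordinate. If $X\in\cG$, the chain recurrent class containing $\supp\mu$ contains a periodic orbit whose index is that of $\nu(\hat\mu)$.
\end{Proposition}

Singularities of star fields are hyperbolic, so the first assertion proves Theorem E.

\begin{proof}
We may assume that $\mu$ is not periodic. Lemma \ref{l:closing} gives periodic orbits $\gamma_n\to\mu$. Their periods tend to infinity, and we may assume that they have a common index $j$. Any limit of their lifts projects to $\mu$ and lies on the flow direction over regular points, so it is $\hat\mu$. The first assertion follows from Corollary \ref{c:limit}, and $\nu(\hat\mu)$ has index $j$.

Let $X\in\cG$. By (G3) the $\gamma_n$ may be taken to be orbits of $X$. The closure of the union of their lifts has a dominated splitting $E\oplus F$ of index $j$. On this set consider the continuous functions $f_N=\frac1N\log\|\psi^*_N|_E\|$. They are uniformly bounded, and they converge $\hat\mu$-almost everywhere to $\nu_j-\chi\le-\eta$. So we can fix a large $N$ such that
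\[
g=\max(f_N+\eta/2,\,0)
\]
has integral less than $\eta/16$ for $\hat\mu$, and hence on $\gamma_n$ for large $n$. By the maximal ergodic inequality for $\phi_N$, all forward Birkhoff averages of $g$ are at most $\eta/4$ on a subset of $\gamma_n$ of measure at least $3/4$. Its points satisfy \eqref{e:contract} with $a=N\eta/4$. The same argument applies to $F$ and $-X$, with the same large $N$. Thus a subset of $\gamma_n$ of measure at least $1/2$ satisfies both conditions. (If $E$ or $F$ is zero, its condition is void.)

Some compact subset of $\supp\mu\setminus\Sing(X)$ has $\mu$-measure greater than $1/2$. So, along a subsequence, points $x_n\in\gamma_n$ satisfying both conditions converge to a regular point $x\in\supp\mu$. By Lemma \ref{l:size}, the $x_n$ have stable and unstable discs of uniform size, nearly parallel to $E(x)$ and $F(x)$. Since $T_xM=E(x)\oplus\langle X(x)\rangle\oplus F(x)$, the manifold $W^u(\gamma_n)$ meets $W^s(\gamma_{n'})$ for all large $n,n'$ in the subsequence. These orbits therefore lie in one class. That class is closed, so it contains $x$.
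\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:positive}]
The class $C$ carries an ergodic measure, so it contains a critical element by Proposition \ref{p:measure}. Let $k$ be the common periodic index given by Theorem \ref{t:critical}. Then we know two things.
\begin{itemize}
\item[(a)] The lift of every regular ergodic measure on $C$ has $\chi=0$ and $\nu_k<0<\nu_{k+1}$.
\item[(b)] Every singularity $\sigma\in C$ has $\lambda_k<\lambda_{k+1}<0<\lambda_{k+1}+\lambda_{k+2}$ and $W^{ss}(\sigma)\cap C=\{\sigma\}$, with $\dim E^{ss}_\sigma=k$.
\end{itemize}

Noncritical points are dense in $C$, because $C$ meets $W^u(c)\setminus c$ for each of its critical elements $c$. By (G1), a noncritical point of $C$ is a limit of periodic points. Their periods tend to infinity, and their orbits accumulate only in $C$. A diagonal choice gives periodic orbits $\gamma_n$ of $X$, with periods tending to infinity, whose set of accumulation points is exactly $C$. Let $K\subset G^1$ be the set of accumulation points of their lifts. It is compact and invariant, and it projects onto $C$.

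\medskip\noindent\emph{Step 1. Every line of $K$ over a singularity $\sigma$ lies in $E^{cu}_\sigma$.}
Otherwise, iterating backwards, $K$ contains a line $L\subset E^{ss}_\sigma$. Along a subsequence, $L=\lim\langle X(x_n)\rangle$ with $x_n\in\gamma_n$. Fix $b$ with $\lambda_k<b<\lambda_{k+1}$. Using an adapted norm, choose a small closed ball $B$ around $\sigma$ and a cone around $E^{ss}_\sigma$ with two properties along orbit arcs in $B$: the cone is backward invariant, and a vector that stays in it for a time $t$ is multiplied in norm by at most $e^{bt}$.

Follow $x_n$ backwards until it first reaches $\partial B$. The times needed tend to infinity, and the points reached accumulate at some $y\in C\cap\partial B$. The forward orbit of $y$ stays in $B$, with its velocity in the cone. So $|X(\phi_t(y))|=O(e^{bt})$, and hence $d(\phi_t(y),\sigma)=O(e^{bt})$. This means that $y\in W^{ss}(\sigma)$, contrary to (b).

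\medskip\noindent\emph{Step 2. For large $n$ the orbit $\gamma_n$ has index $k$.}
Every ergodic measure on $K$ satisfies
\begin{equation}\label{e:signs}
\nu_k<0<\nu_{k+1}+\chi .
\end{equation}
Over regular points this is (a). Over a singularity, Step 1 shows that $\chi$ is one of $\lambda_{k+1},\dots,\lambda_d$. Then $\nu_k=\lambda_k$ and $\nu_{k+1}+\chi\ge\lambda_{k+1}+\lambda_{k+2}$, so (b) applies. By ergodic decomposition, \eqref{e:signs} holds for every invariant probability on $K$. If infinitely many $\gamma_n$ have index $j$, Corollary \ref{c:limit} gives such a measure with $\chi=0$ and with $\nu$ of index $j$. Hence $j=k$.

\medskip\noindent\emph{Step 3. The bundle $E^{cu}$.}
By Step 2 and Corollary \ref{c:limit}, $K$ has a dominated splitting $E\oplus F$ of index $k$. For $L\in K$ over $x$, consider the preimage of $F(L)$ under $T_xM\to\cN_L$. It depends only on $x$. Indeed, over a regular point there is only one line of $K$, and over a singularity the preimage is $E^{cu}_\sigma$, by Step 1 and \eqref{e:model}. Since $K$ is compact, these spaces form a continuous invariant bundle $E^{cu}$ on $C$.

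Let $\bar\Phi_t$ be the flow induced on $T_CM/E^{cu}$. For a regular ergodic measure on $C$, the exponents of $\bar\Phi_t$ are $\nu_1,\dots,\nu_k$, and those on $E^{cu}$ are $0,\nu_{k+1},\dots,\nu_{d-1}$. At a singularity they are $\lambda_1,\dots,\lambda_k$ and $\lambda_{k+1},\dots,\lambda_d$. By (a) and (b), the logarithm of each of
\begin{equation}\label{e:three}
\|\bar\Phi_t\|,\qquad
\|\bar\Phi_t\|\,\big\|(\Phi_t|_{E^{cu}})^{-1}\big\|,\qquad
\big\|(\wedge^2\Phi_t|_{E^{cu}})^{-1}\big\|
\end{equation}
has negative growth rate for every ergodic measure. (We omit a quantity if a bundle in it is zero.) These logarithms are subadditive, so by Lemma \ref{l:uniform} the three quantities decay uniformly exponentially. The third bound says that $E^{cu}$ expands areas as required.

\medskip\noindent\emph{Step 4. The bundle $E^{ss}$.}
In the splitting $(E^{cu})^\perp\oplus E^{cu}$, write
\[
\Phi_t=\begin{pmatrix}A_t&0\\ B_t&D_t\end{pmatrix},
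\]
where $A_t$ represents $\bar\Phi_t$. Continuous complements of $E^{cu}$ are graphs of continuous bundle maps $G:(E^{cu})^\perp\to E^{cu}$. Pulling back by $\Phi_t$ acts on them by
\[
G\longmapsto D_t^{-1}\big((G\circ\phi_t)A_t-B_t\big).
\]
These maps commute, and for large $t$ they are contractions, by the second bound in \eqref{e:three}. So they have a common fixed point, whose graph is a continuous invariant complement $E^{ss}$. The projection $E^{ss}\to T_CM/E^{cu}$ is a bundle isomorphism that conjugates $\Phi_t$ to $\bar\Phi_t$. The first two bounds in \eqref{e:three} now give the contraction and the domination in Definition \ref{d:sh}.
\end{proof}

\end{document}
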